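\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\MCL}{\textsc{MCL}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Lower Bounds on Maximal Clique Listing and on its Generalization to Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsukiyama et al.\ showed in 1977 that the maximal cliques of a graph can be listed with polynomial time delay.
Later work has tried to extend this result to other graph properties, to lower the time spent per clique, and to control the order of the output.
In this paper, we prove a conditional lower bound in each direction.
Our main result is that polynomial delay does not extend to all properties defined by finitely many forbidden induced subgraphs.
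Under the Strong Exponential Time Hypothesis (SETH), for every $\eps>0$ there is such a property whose $N$ maximal induced subgraphs cannot be listed in time $N^{2-\eps}\poly(n)$.
Next, under SETH, maximal cliques cannot be counted in $O(n^{1/2-\eps})$ time per clique, even after a polynomial time pre-processing.
Both reductions arrange truth assignments along the lines of a triangle-free geometry.
Finally, lexicographic listing of maximal cliques with polynomial delay and polynomial space would give every language in \textsf{UP} circuits of size $2^{r/2+o(r)}$ on $r$-bit inputs, and would rule out keyless multi-collision resistant hashing.
\end{abstract}

\emph{Keywords:} Maximal Clique Listing, Maximal Induced Subgraphs, Polynomial Time Delay, Strong Exponential Time Hypothesis, Lexicographic Order.

\section{Introduction}\label{sect:intro}

A \emph{clique} of a graph $G$ is a set of pairwise adjacent vertices, and it is \emph{maximal} if no vertex can be added to it.
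\emph{Maximal Clique Listing} (\MCL) asks for all the maximal cliques of $G$.
It is the first member of a large family of problems.
Given a family $\HH$ of graphs, a vertex set is \emph{$\HH$-free} if none of its subsets induces a member of $\HH$, and one may ask for all the maximal $\HH$-free sets of $G$.
Cliques are obtained by forbidding two non-adjacent vertices.
The number $N$ of solutions may be exponential in the number $n$ of vertices.
One therefore measures the total time as a function of $n$ and $N$, or else the \emph{time delay}, i.e., the longest wait for the next solution or for termination.

In 1977, Tsukiyama et al.~\cite{TIAS77} solved {\MCL} with $O(n^3)$ delay and polynomial space.
Makino and Uno~\cite{MU04} obtained in 2004 a delay of $O(n^\omega)$ by square matrix multiplication, and a delay of $O(\Delta^4)$ on graphs of maximum degree $\Delta$.
In 2015, Comin and Rizzi~\cite{CR15} processed $n^2$ cliques at once by a rectangular matrix product.
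After a polynomial bootstrapping phase, their algorithm has delay $O(n^{2.094})$.
They asked whether $n^{2+o(1)}$ is attainable with polynomial bootstrapping and space.
This now follows from their algorithm, since an $n^2\times n$ by $n\times n^2$ product has been shown to take $n^{4+o(1)}$ operations~\cite{Uzn26}.
We know of no earlier lower bound on the time per clique, apart from the cost of printing it.

A second line of research concerns other properties.
Lawler et al.~\cite{LLR80} and Cohen et al.~\cite{CKS08} turned the method of Tsukiyama et al.\ into a general scheme.
Polynomial delay is now known for many hereditary properties; see Conte and Uno~\cite{CU19} and Cao~\cite{Cao23}.
For every finite $\HH$, the results of Eiter and Gottlob~\cite{EG95} give a total time polynomial in $n$ and $N$.
Whether every finite $\HH$ admits polynomial \emph{delay} has remained open; see~\cite{Cao23}.

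A third line concerns the order of the output.
Johnson, Yannakakis and Papadimitriou~\cite{JYP88} showed in 1988 how to list maximal cliques lexicographically with polynomial delay.
Their algorithm may keep exponentially many cliques in memory.
To our knowledge, it has not been determined whether this can be avoided.
Table~\ref{tab:results} compares the known upper bounds with the results of this paper.

\begin{table}[htb]
\caption{Known upper bounds, and bounds conditionally excluded here.}\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l l l l|}
\hline
Problem & Resource & Known & Excluded\\
\hline
Maximal $\HH$-free sets & total time & $\poly(n,N)$~\cite{EG95} & $N^{2-\eps}\poly(n)$, for some $\HH$\\
Maximal clique counting & time per clique & $n^{2+o(1)}$~\cite{CR15,Uzn26} & $O(n^{1/2-\eps})$\\
Maximal clique counting & time per clique & $O(\Delta^4)$~\cite{MU04} & $O(\Delta^{1-\eps})$\\
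Lex.\ \MCL, poly.\ delay & work space & $N\poly(n)$~\cite{JYP88} & $2^{n^{o(1)}}$\\
\hline
\end{tabular}
\end{table}

The closest earlier lower bounds concern hypergraphs.
Kobayashi, Kurita and Wasa~\cite{KKW26} proved that, under the Exponential Time Hypothesis, the maximal independent sets of a hypergraph cannot be listed in output-polynomial time.
Mary~\cite{Mary26} then proved conditional lower bounds for hypergraphs of bounded rank.
The maximal $\HH$-free sets are the maximal independent sets of a hypergraph of bounded rank, but of a very special one.
A hypergraph may contain any hyperedges we please, whereas here the status of a tuple is decided by the adjacencies among its members, through one fixed rule.
So those results do not settle the question for graphs.

\smallskip
\textbf{Contribution.}
In this work we answer that question negatively, under SETH.

\begin{Thm}\label{thm:family}
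For every $\eps\in(0,1]$ there is a finite family $\HH$ of graphs with the following property.
If SETH holds then, for some $\delta>0$, no algorithm lists the $N$ maximal $\HH$-free sets of every $n$-vertex graph within total time
\[ O\big(N^{2-\eps}\,2^{n^\delta}\big). \]
In particular, they cannot be listed with polynomial time delay after a polynomial time pre-processing.
For $\eps=1$, the graphs in $\HH$ have at most $136$ vertices.
\end{Thm}

The same geometry yields a lower bound for {\MCL} itself.
It holds even when nothing is printed, so it also applies to listing algorithms that announce each clique in a compressed form.

\begin{Thm}\label{thm:count}
If SETH holds then, for all constants $c,\eps>0$, no algorithm computes the number $N$ of maximal cliques of every $n$-vertex graph of maximum degree $\Delta$ within time
\[ O\big(n^c+N\cdot\max\{\sqrt n,\Delta\}^{1-\eps}\big). \]
\end{Thm}

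Our last result concerns the space used by the algorithm of~\cite{JYP88}.

\begin{Thm}\label{thm:lex}
Suppose that, after a bootstrapping phase of arbitrary duration, an algorithm lists the maximal cliques of every $n$-vertex graph in lexicographic order, with time delay $\tau(n)$ and work space $S(n)$.
\begin{enumerate}
\item If $S$ and $\tau$ are both $2^{n^{o(1)}}$, then every language in \textsf{UP} has circuits of size $2^{r/2+o(r)}$ on inputs of length $r$.
\item If $S$ is polynomial and $\tau$ is $2^{n^{o(1)}}$, then every language in \textsf{UP} can be decided in time $2^{r+o(r)}$ with $\poly(r)$ bits of advice.
\item If $S$ and $\tau$ are both polynomial, then no keyless multi-collision resistant hash function exists.
\end{enumerate}
\end{Thm}

Items~1 and~2 hold whatever the length of the witnesses, e.g., also when exhaustive search takes time $2^{r^{100}}$.
The hash functions of Item~3 were introduced by Bitansky, Kalai and Paneth~\cite{BKP18}.
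The negations of these three conclusions are less established assumptions than SETH.
Some assumption is needed, because if $\textsf{P}=\textsf{NP}$ then plain backtracking has polynomial delay and space.

The plan behind Theorems~\ref{thm:family} and~\ref{thm:count} is to build an instance that has few solutions unless a given formula is satisfiable.
For hypergraphs, such reductions are due to~\cite{KKW26,Mary26}.
Our geometry is a variant of the constructions of Behrend~\cite{Beh46} and of Ruzsa and Szemer\'edi~\cite{RS78}.
The new point is how to carry out the plan inside a graph.

\paragraph{Organization.}
Section~\ref{sect:background} fixes the notation, and Section~\ref{sect:lines} builds the geometry.
Theorems~\ref{thm:family}, \ref{thm:count} and~\ref{thm:lex} are proved in Sections~\ref{sect:family}, \ref{sect:count} and~\ref{sect:lex}, respectively.
Section~\ref{sect:conclusion} states what remains open.

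\section{Background and Notation}\label{sect:background}

Graphs are finite, simple and undirected, and $[n]=\{1,\dots,n\}$.
For subsets $X\neq Y$ of an ordered vertex set, $X>_{\mathrm{lex}}Y$ means that the first vertex lying in exactly one of them lies in $X$.
A listing is \emph{lexicographic} if it is decreasing with respect to $>_{\mathrm{lex}}$.

Algorithms are deterministic and run on a random access machine.
The work space $S(n)$ counts all the bits of memory, including those holding the input.
Thus a configuration is described by $O(S(n))$ bits, and one step is simulated by a circuit of size $\poly(S(n))$.
Resource bounds are non-decreasing functions.

A \emph{$d$-CNF formula} on $\nu$ variables is a non-empty set of clauses.
Each clause is a non-empty set of at most $d$ literals containing no complementary pair, so there are at most $(2\nu+1)^d$ clauses.
\emph{SETH}~\cite{IP01} asserts that for every $\gamma<1$ there is a $d$ such that the satisfiability of $d$-CNF formulas cannot be decided in time $O(2^{\gamma\nu})$.
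In our reductions $d$ is fixed and $\nu$ is sufficiently large.
The degree of a factor $\poly(\nu)$ may depend on $d$ and on the other constants.

The class \textsf{UP} consists of the languages with a polynomial time verifier that accepts at most one witness for each input.
Let $H$ be a polynomial time computable function mapping $2r$ bits to $r$ bits, for every $r$.
We call $H$ a \emph{keyless multi-collision resistant hash function} if there is a polynomial $\kappa$ with the following property:
no polynomial time algorithm with advice of polynomial length $\zeta(r)$ outputs, for all large $r$, as many as $\kappa(r,\zeta(r))$ distinct $2r$-bit strings with the same image.

\section{A System of Lines without Triangles}\label{sect:lines}

This section describes the geometry shared by our first two reductions.
Fix positive integers $M$, $h$ and $D$, and let
\[
\Sigma=\{0,\dots,h-1\}^D\times\{0,\dots,h-1\}^D,\qquad
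\beta=(M+1)h,\qquad \Lambda=D\beta^{D+2}.
\]
The $h^{2D}$ elements of $\Sigma$ are called \emph{points}.
For a point $a=(x,y)$ and a \emph{slope} $\ell\in[M]$, define the integers
\[
\xi(a)=\sum_{j=1}^D x_j\beta^{j-1}+\|x\|^2\beta^D,\qquad
\eta(a)=\sum_{j=1}^D y_j\beta^{j-1},\qquad
\pi_\ell(a)=\eta(a)+\ell\,\xi(a),
\]
where $\|\cdot\|$ is the Euclidean norm.
A \emph{line of slope $\ell$} is a non-empty level set of $\pi_\ell$, labelled with $\ell$.
Each point lies on exactly one line of each slope.
Two distinct points are \emph{collinear} if some line contains both.

When $D$ is large and $h$ is much larger than $M$, the next proposition shows that there are only about $\sqrt{|\Sigma|}$ lines.

\begin{Prop}\label{prop:lines}
The following hold.
\begin{enumerate}
\item Every $\pi_\ell$ takes values in $\{0,\dots,\Lambda-1\}$, and there are at most $\Lambda$ lines.
\item Two distinct points lie on at most one line, and every line has at most $h^D$ points.
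\item Every set of two or more pairwise collinear points is contained in a line.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $0\le y_j+\ell x_j<\beta$, the numbers $y_j+\ell x_j$ are the $D$ lowest digits of $\pi_\ell(a)$ in base $\beta$.
Hence, for $a=(x,y)$ and $a'=(x',y')$,
\begin{equation}\label{eq:line}
\pi_\ell(a)=\pi_\ell(a')\iff y+\ell x=y'+\ell x'\ \text{ and }\ \|x\|=\|x'\|.
\end{equation}

\emph{Proof of 1.}
We have $\pi_\ell(a)<\beta^D\big(1+MD(h-1)^2\big)\le MDh^2\beta^D$.
There are $M$ slopes, and $M^2Dh^2\beta^D\le\Lambda$.

\emph{Proof of 2.}
By~\eqref{eq:line}, a point on a given line is determined by its component $x$, which takes at most $h^D$ values.
If~\eqref{eq:line} holds for two slopes, then subtraction gives $x=x'$, and so $a=a'$.

\emph{Proof of 3.}
Let $a_i=(x^i,y^i)$, for $i\in[3]$, be three distinct, pairwise collinear points.
Let $\ell_i$ be the slope of the line through the two points other than $a_i$.
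By~\eqref{eq:line}, the vectors $x^1,x^2,x^3$ are distinct and have equal norms.
Summing the equations in~\eqref{eq:line} around the triangle gives
\[
(\ell_3-\ell_2)\,x^1+(\ell_1-\ell_3)\,x^2+(\ell_2-\ell_1)\,x^3=0 .
\]
Suppose the three slopes are distinct.
Then the coefficients are non-zero and sum to zero, so $x^1,x^2,x^3$ lie on a straight line of $\mathbb R^D$.
This is impossible, because a straight line meets a sphere at most twice.
So two slopes coincide, and the three points lie on one line.
By Item~2, this is the line through $a_1$ and $a_2$.
For a larger set, fix $a_1,a_2$ and let $a_3$ vary.
\end{proof}

\section{Reduction to Maximal $\HH$-Free Set Listing}\label{sect:family}

\textbf{An Overview.}
We split the variables of a formula into blocks, and we identify the assignments to a block with the points of $\Sigma$.
Each pair of a block and a point becomes a vertex, called a \emph{symbol}.
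The forbidden subgraphs force the symbols chosen in a block to lie on a line.
Each clause owns a slope, and as long as the clause is satisfied, no block may use two points on a line of that slope.
Thus one falsified clause allows \emph{every} block to grow from a point to a line.
Since lines are much fewer than points, an unsatisfiable formula has few maximal solutions.

A fixed forbidden subgraph cannot read the slope of two symbols from their adjacency.
We therefore add \emph{guard} vertices, which spell out a line through its residues modulo a constant number of primes.
A solution may simply omit some guards, and so escape the constraints.
To deal with this, each guard owns a slope as well, so that omitting it has the same effect as falsifying a clause.
The new slopes need no new guards, because a few residues suffice to spell out many lines.

We first describe the reduction on vertex-coloured graphs, and then remove the colours.

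\smallskip
\textbf{The Parameters.}
Fix a positive integer $D$, and let $J=(D+2)(D+3)+1$.
The family $\HH$ will depend on $J$ only.

Let $\varphi$ be a $d$-CNF formula with $\nu$ variables and $m$ clauses.
Let $Q$ be the least power of two with $Q\ge13J(\nu+m)$.
Choose distinct primes $p_1,\dots,p_J$ in $[Q,2Q]$; for large $\nu$ they exist by the prime number theorem.
Put
\[
h=Q^D,\qquad b=2D^2\log_2Q,\qquad k=\lceil\nu/b\rceil,\qquad M=m+3k\sum_{j=1}^Jp_j^2 ,
\]
and take the lines of Section~\ref{sect:lines} with these values of $M,h,D$.
Since $k\le\nu$, we have $M+1\le m+1+12J\nu Q^2\le Q^3$.
Hence $\beta\le Q^{D+3}$, and
\begin{equation}\label{eq:Lambda}
\Lambda\le D\,Q^{(D+2)(D+3)}\le Q^J\le p_1\cdots p_J .
\end{equation}
After adding dummy variables, split the variables into $k$ blocks of size $b$.
As $|\Sigma|=2^b$, we may identify the assignments to each block with the points of $\Sigma$.

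\smallskip
\textbf{The Reduction.}
The coloured graph $G_\varphi$ has the following vertices:
\begin{itemize}
\item a \emph{guard} $(\theta,i,j,r,s)$ of colour $\theta$, for all $\theta\in\{0,1,2\}$, $i\in[k]$, $j\in[J]$ and $r,s\in\mathbb Z_{p_j}$;
\item a \emph{clause vertex} of colour $3$, for each clause of $\varphi$;
\item a \emph{symbol} $(i,a)$ of colour $4$, for all $i\in[k]$ and $a\in\Sigma$; we say that it belongs to block $i$.
\end{itemize}
Guards and clause vertices are called \emph{keys}.
There are exactly $M$ keys, so we can fix a bijection $w\mapsto\ell(w)$ from keys to slopes.
We also assign to each key $w$ a guard colour $\chi(w)$.
If $w$ is a guard of colour $\theta$, then $\chi(w)=\theta+1\bmod3$.
If $w$ is a clause vertex, then $\chi(w)=0$.

The edges are exactly the following.
\begin{enumerate}
\item[E1.] Symbols $(i,a)$ and $(i,a')$ of the same block are adjacent if $a\ne a'$ and these points are not collinear.
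\item[E2.] A clause vertex is adjacent to $(i,a)$ if assigning $a$ to block $i$ makes a literal of that clause true.
\item[E3.] The guard $(\theta,i,j,r,s)$ is adjacent to $(i,a)$ if $\eta(a)+r\,\xi(a)\equiv s\pmod{p_j}$.
\item[E4.] A key $w$ is adjacent to the guard $(\chi(w),i,j,r,s)$ if $\ell(w)\equiv r\pmod{p_j}$.
\end{enumerate}
Since $\theta+2\not\equiv\theta\pmod3$, rule E4 applies to a pair of guards in at most one of its two orders.
This is the reason for using three guard colours.
The graph $G_\varphi$ has $\poly(\nu)$ vertices, and it can be built in $\poly(\nu)$ time.

In any graph coloured with $\{0,\dots,4\}$, we use the names guard, clause vertex, symbol and key, and the notation $\chi(w)$, according to the colours above.
Let $Z$ be a vertex set.
A guard is \emph{active in $Z$} if it belongs to $Z$.
A clause vertex is \emph{active in $Z$} if it belongs to $Z$ and is adjacent to a symbol of $Z$.
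We say that $Z$ is \emph{good} if it contains neither of the following \emph{obstructions}:
\begin{enumerate}
\item[O1.] two adjacent symbols;
\item[O2.] two distinct symbols, an active key $w$, and $J$ guards of colour $\chi(w)$, each of which is adjacent to $w$ and to both symbols.
\end{enumerate}
Subsets of good sets are good.
A set that is not good has a subset of at most $J+4$ vertices that is not good, counting one symbol that may be needed to keep $w$ active.

Let $i\in[k]$, and let $\lambda$ be the line of slope $\ell=\ell(w)$ on which $\pi_\ell$ has value $\sigma$.
We call $w$ the \emph{key of $\lambda$}, and we define the \emph{guards of $(i,\lambda)$} as
\[
\mathcal G(i,\lambda)=\big\{\,(\chi(w),\,i,\,j,\,\ell\bmod p_j,\,\sigma\bmod p_j)\ :\ j\in[J]\,\big\}.
\]
The next lemma says that these guards identify the line.

\begin{Lem}\label{lem:guards}
A vertex set $Z$ of $G_\varphi$ contains an obstruction O2 if and only if, for some block $i$ and some line $\lambda$, all of the following hold:
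\begin{enumerate}
\item[a.] $Z$ contains two distinct symbols $(i,a)$ and $(i,a')$ with $a,a'\in\lambda$;
\item[b.] the key of $\lambda$ is active in $Z$;
\item[c.] $\mathcal G(i,\lambda)\subseteq Z$.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider a key $w$ and a symbol $(i,a)$, and let $\lambda$ be the line of slope $\ell(w)$ through $a$.
By E3 and E4, their common neighbours of colour $\chi(w)$ are exactly the $J$ members of $\mathcal G(i,\lambda)$.
This shows that (a), (b) and (c) yield an obstruction.

Conversely, take an obstruction with key $w$ and symbols $(i,a)$ and $(i',a')$.
Let $\lambda$ and $\lambda'$ be the lines of slope $\ell=\ell(w)$ through $a$ and $a'$.
The $J$ guards of the obstruction form both $\mathcal G(i,\lambda)$ and $\mathcal G(i',\lambda')$.
Hence $i=i'$, and $\pi_\ell(a)\equiv\pi_\ell(a')$ modulo every $p_j$.
By Proposition~\ref{prop:lines} and~\eqref{eq:Lambda}, both values lie in $[0,p_1\cdots p_J)$.
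So they are equal, and $\lambda=\lambda'$.
\end{proof}

For a vertex set $Z$, let $Z_i=\{a:(i,a)\in Z\}$.
If $Z$ is good and $|Z_i|\ge2$, then the points of $Z_i$ are pairwise collinear, by O1.
By Proposition~\ref{prop:lines}, they lie on a unique line.

\begin{Prop}[Correctness]\label{prop:sat}
The formula $\varphi$ is satisfiable if and only if $G_\varphi$ has a maximal good set in which every key is active.
\end{Prop}
\begin{proof}
($\Rightarrow$)
Take all the keys, together with the $k$ symbols describing a satisfying assignment.
Every key is active in this set.
Each block has one symbol, so the set is good by E1 and Lemma~\ref{lem:guards}.
Every key remains active in any maximal good superset.

($\Leftarrow$)
Let $Z$ be good, with every key active.
Then $Z$ contains every guard, so conditions (b) and (c) of Lemma~\ref{lem:guards} hold for all $i$ and $\lambda$.
Condition (a) must therefore always fail, which gives $|Z_i|\le1$ for every $i$.
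Thus the symbols of $Z$ describe a partial assignment.
It satisfies $\varphi$, because every clause vertex is active.
\end{proof}

\begin{Prop}[Counting Bound]\label{prop:few}
If $\varphi$ is unsatisfiable, then $G_\varphi$ has at most $Q^{(J+1)k}$ maximal good sets.
\end{Prop}
\begin{proof}
Let $\lambda$ be a line with key $w$, and let $i\in[k]$.
A \emph{gap} for $(i,\lambda)$ is any one of the following sets:
\begin{itemize}
\item the singleton $\{w\}$;
\item the set of all symbols adjacent to $w$, provided that $w$ is a clause vertex;
\item a singleton $\{g\}$ with $g\in\mathcal G(i,\lambda)$.
\end{itemize}
There are at most $J+2$ gaps for $(i,\lambda)$.
A vertex set satisfies both (b) and (c) of Lemma~\ref{lem:guards} for $(i,\lambda)$ exactly when it meets all of them.

Let $Z$ be a maximal good set.

\smallskip
\emph{Fact 1.} For every $i\in[k]$ there are a line $\lambda_i\supseteq Z_i$ and a gap $X_i$ for $(i,\lambda_i)$ with $Z\cap X_i=\emptyset$.

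If $|Z_i|\ge2$, let $\lambda_i$ be the line containing $Z_i$.
Condition (a) holds for $(i,\lambda_i)$ and $Z$ is good, so $Z$ misses a gap.
Suppose now that $|Z_i|\le1$.
By Proposition~\ref{prop:sat}, some key $w^*$ is not active in $Z$.
Let $\lambda_i$ be a line of slope $\ell(w^*)$ containing $Z_i$.
Then (b) fails for $(i,\lambda_i)$, so again $Z$ misses a gap.

\smallskip
\emph{Fact 2.} The sequence $(\lambda_i,X_i)_{i\in[k]}$ determines $Z$.

Let $W$ be the set of all keys, and put
\[
Z^+=\Big(W\cup\bigcup_{i\in[k]}\big(\{i\}\times\lambda_i\big)\Big)\setminus\bigcup_{i\in[k]}X_i .
\]
By Fact~1, $Z\subseteq Z^+$.
The symbols of $Z^+$ in block $i$ lie on $\lambda_i$, so $Z^+$ has no obstruction O1.
If (a) holds in $Z^+$ for some $(i,\lambda)$, then $\lambda=\lambda_i$, because two points lie on at most one line.
But $Z^+$ misses the gap $X_i$, so (b) or (c) fails.
Hence $Z^+$ is good, and $Z=Z^+$ by maximality.

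\smallskip
By~\eqref{eq:Lambda} and $J+2\le Q$, there are at most $\big((J+2)\Lambda\big)^k\le Q^{(J+1)k}$ such sequences.
\end{proof}

\textbf{Removing the Colours.}
We encode the colours by a graph of constant size, called the \emph{frame}.
It is designed so that omitting any one of its vertices destroys all forbidden subgraphs at once.

Let $R$ be obtained from the path on six vertices by replacing each vertex with a clique of size six, and each edge with a complete bipartite graph.
Then $R$ has minimum degree $11$, and it remains connected after the deletion of any five or fewer vertices.
The frame $F$ consists of $R$ and of five pairwise non-adjacent \emph{tags} $t_0,\dots,t_4$.
The tag $t_c$ is joined to $c+1$ fixed vertices of $R$.
So $F$ has $41$ vertices.

For a coloured graph $X$, let $\widehat X$ be the uncoloured graph obtained from the disjoint union of $X$ and $F$ by joining each $t_c$ to all vertices of colour $c$.
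We define
\[
\HH=\big\{\,\widehat X\ :\ X\text{ is a coloured graph on at most $J+4$ vertices, and $V(X)$ is not good}\,\big\}.
\]
Up to isomorphism this family is finite, and its members have at most $J+45$ vertices.

\begin{Lem}\label{lem:path}
No six symbols of $G_\varphi$ induce a path.
\end{Lem}
\begin{proof}
By E1, such a path would lie in one block.
Let $a_1,\dots,a_6$ be its points, in order.
Both $\{a_1,a_4,a_6\}$ and $\{a_2,a_4,a_6\}$ are pairwise collinear.
By Proposition~\ref{prop:lines}, $a_1$ and $a_2$ lie on the line through $a_4$ and $a_6$.
So their symbols are non-adjacent, a contradiction.
\end{proof}

\begin{Prop}\label{prop:frame}
A vertex set $Y$ of $\widehat G_\varphi$ is $\HH$-free if and only if $V(F)\not\subseteq Y$ or $Y\cap V(G_\varphi)$ is good.
\end{Prop}
\begin{proof}
If $V(F)\subseteq Y$ and $Y\cap V(G_\varphi)$ is not good, then the frame and an obstruction together induce a member of $\HH$.

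Conversely, let $f$ embed some $\widehat X\in\HH$ into $\widehat G_\varphi$ as an induced subgraph, with image inside $Y$.
The vertices of $f(R)$ that are not tags induce a connected graph.
There are no edges between $R$ and $G_\varphi$, so these vertices lie all in $G_\varphi$ or all in $R$.

Suppose they lie in $G_\varphi$.
The vertices of $f(R)$ that are not symbols are covered by five independent sets, namely, the three guard colours, the clause vertices and the tags.
So the image of each of the six cliques forming $R$ contains a symbol.
Choosing one symbol from each contradicts Lemma~\ref{lem:path}.

Hence $f(R)\subseteq V(F)$.
A tag has at most five neighbours in $F$, while $R$ has minimum degree $11$, so $f(R)=R$.
Now $f(t_c)$ lies outside $R$ and has exactly $c+1$ neighbours in $R$, which forces $f(t_c)=t_c$.
Therefore $V(F)\subseteq Y$, and $f$ maps $X$ into $G_\varphi$ preserving colours.
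It follows that $Y\cap V(G_\varphi)$ is not good.
\end{proof}

\textbf{Time Complexity of the Reduction.}
We can now combine these propositions.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Put $\rho=(J+1)/(2D^2)$, which tends to $1/2$ as $D$ grows.
Choose $D$ such that $\gamma=(2-\eps)\rho<1$, and let $\HH$ be the corresponding family.
For $\eps=1$ we may take $D=7$; then $J=91$, $\rho=92/98$ and $J+45=136$.

By Proposition~\ref{prop:frame}, the maximal $\HH$-free sets of $\widehat G_\varphi$ containing the frame are exactly the sets $V(F)\cup Z$ with $Z$ a maximal good set.
Any other maximal $\HH$-free set is the complement of a single frame vertex.
Since $k\le\nu/b+1$, Proposition~\ref{prop:few} shows that, for unsatisfiable $\varphi$, the number of solutions is at most
\[
N_0=41+Q^{(J+1)k}\le 41+Q^{J+1}\,2^{\rho\nu}=2^{\rho\nu}\,\poly(\nu).
\]

By SETH, fix $d$ such that the satisfiability of $d$-CNF formulas cannot be decided in time $O(2^{(1+\gamma)\nu/2})$.
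For this $d$, the graph $\widehat G_\varphi$ has $n\le\nu^C$ vertices, for some constant $C$.
Let $\delta=1/(2C)$.

Suppose that a listing algorithm with total time $O(N^{2-\eps}2^{n^\delta})$ exists.
Run it on $\widehat G_\varphi$ for as many steps as its bound allows when $N=N_0$.
If it has not halted, then $N>N_0$, and $\varphi$ is satisfiable.
If it has halted, inspect its output and decide by Proposition~\ref{prop:sat}.
The whole procedure takes time $2^{\gamma\nu+\sqrt\nu}\,\poly(\nu)$, which contradicts the choice of $d$.
\end{proof}

\section{Reduction to Maximal Clique Counting}\label{sect:count}

\textbf{An Overview.}
For cliques, every constraint must involve only two vertices.
We therefore use a single block, and we write its point into every vertex, next to a literal of the remaining variables.
Two vertices then carry enough information to determine a slope, and to test the clause that owns it.
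As before, a falsified clause merges all the offending points of a line into one maximal solution.

\smallskip
\textbf{The Reduction.}
Let $\varphi$ have $\nu$ variables and clauses $C_1,\dots,C_M$.
Let $D$ and $s$ be positive integers with $b=2Ds<\nu$, and take the lines of Section~\ref{sect:lines} with $h=2^s$.
Identify the points with the assignments to the first $b$ variables.
The other $\nu-b$ variables, and their literals, are called \emph{outer}.
An \emph{outer assignment} $\alpha$ is identified with the set of outer literals that it makes true.
For a line $\lambda$ of slope $\ell$, let $\lambda^-$ be the set of its points that make no literal of $C_\ell$ true.

The graph $B_\varphi$ has a vertex $(a,u)$ for every point $a$ and every outer literal $u$.
Two distinct vertices $(a,u)$ and $(a',u')$ are adjacent if $u$ and $u'$ are not complementary and one of the following holds:
\begin{itemize}
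\item $a=a'$;
\item $a\ne a'$, both points belong to $\lambda^-$ for a line $\lambda$ of some slope $\ell$, and $u,u'\notin C_\ell$.
\end{itemize}
A clique is \emph{wide} if it involves at least two points.
A point $a$ is \emph{lonely} if $\lambda^-=\{a\}$ for some line $\lambda$.

\begin{Prop}\label{prop:cliques}
The maximal cliques of $B_\varphi$ are as follows.
\begin{enumerate}
\item The wide ones are exactly the sets $\lambda^-\times\alpha$, where $\lambda$ is a line of some slope $\ell$ with $|\lambda^-|\ge2$, and $\alpha$ is an outer assignment with $\alpha\cap C_\ell=\emptyset$.
Distinct pairs $(\lambda,\alpha)$ give distinct cliques.
\item Every other one has the form $\{a\}\times\alpha$, for a point $a$ and an outer assignment $\alpha$.
\item If $a$ is not lonely, then $\{a\}\times\alpha$ is a maximal clique if and only if $(a,\alpha)$ satisfies $\varphi$.
\end{enumerate}
\end{Prop}
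\begin{proof}
\emph{Proof of 1.}
The listed sets are cliques.
None contains another, because two lines share at most one point and distinct outer assignments are incomparable.
Let $K$ be any wide clique.
Its points are pairwise collinear, so they lie on a line $\lambda$, say of slope $\ell$.
Each $(a,u)\in K$ is adjacent to a vertex of $K$ with a different point, so $a\in\lambda^-$ and $u\notin C_\ell$.
The literals of $K$ are consistent, and $C_\ell$ has no complementary pair.
Hence these literals extend to an outer assignment $\alpha$ disjoint from $C_\ell$, and $K\subseteq\lambda^-\times\alpha$.

\emph{Proof of 2.}
A clique with the single point $a$ is contained in some $\{a\}\times\alpha$, and this set is a clique.

\emph{Proof of 3.}
Every clique properly containing $\{a\}\times\alpha$ is wide.
By Item~1, such a clique exists exactly when some line $\lambda$, of some slope $\ell$, has $a\in\lambda^-$, $|\lambda^-|\ge2$ and $\alpha\cap C_\ell=\emptyset$.
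As $a$ is not lonely, the second condition follows from the first.
The first and the third say that $(a,\alpha)$ falsifies $C_\ell$.
\end{proof}

\textbf{Time Complexity of the Reduction.}
It remains to choose $D$ and $s$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Suppose that such an algorithm exists.
We may assume $c\ge2$ and $\eps<1$.
Let $D=\lceil3/\eps\rceil$ and $s=\lfloor\nu/(4cD)\rfloor$, so that $cb\le\nu/2$.

The graph $B_\varphi$ has $n\le2\nu\,2^b=2\nu h^{2D}$ vertices.
Hence both $n^c$ and the time needed to build the graph and its lines are at most $2^{\nu/2}\poly(\nu)$.
Each point lies on $M$ lines, each of at most $h^D$ points, so $\max\{\sqrt n,\Delta\}\le2\nu Mh^D$.
Put
\[
N_0=\Lambda\,2^{\nu-b}\le 2^\nu h^{2-D}\,\poly(\nu).
\]

Write $N=N_1+N_2+N_3$.
Here $N_1$ counts the wide maximal cliques.
The maximal cliques $\{a\}\times\alpha$ are counted by $N_2$ if $a$ is lonely, and by $N_3$ otherwise.
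The number of lonely points is at most the number of lines with $|\lambda^-|=1$, so $N_1+N_2\le N_0$.
We decide $\varphi$ in three steps.
\begin{enumerate}
\item For every lonely $a$ and every $\alpha$, test whether $(a,\alpha)$ satisfies $\varphi$, and accept if it does.
Also test whether $\{a\}\times\alpha$ is maximal, by inspecting the $M$ lines through $a$.
This yields $N_2$ in time $N_0\,\poly(\nu)$.
\item Compute $N_1$.
A line of slope $\ell$ with $|\lambda^-|\ge2$ contributes $2^{\nu-b-e}$, where $e$ is the number of outer literals of $C_\ell$.
\item Run the counting algorithm for as many steps as its bound allows when $N=N_0$.
Reject if it halts with the answer $N_1+N_2$, and accept otherwise.
\end{enumerate}
Step~3 rejects exactly when $N_3=0$, so the procedure is correct by Proposition~\ref{prop:cliques}.
Its running time is at most
\[
\big(2^{\nu/2}+2^\nu h^{2-D}h^{D(1-\eps)}\big)\,\poly(\nu)\ \le\ 2^{\nu-s}\,\poly(\nu),
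\]
because $\eps D\ge3$ and $s\le\nu/2$.
This is $O(2^{\gamma\nu})$ for $\gamma=1-1/(8cD)$.
Since $\gamma$ does not depend on $d$, SETH fails.
\end{proof}

\section{Lexicographic Order and Work Space}\label{sect:lex}

\textbf{An Overview.}
Johnson et al.~\cite{JYP88} showed that the last solution in lexicographic order is hard to find.
We arrange for the whole final segment of the order to consist of the solutions of an arbitrary search problem.
When a listing algorithm reaches that segment, its memory is a short program that prints those solutions quickly.
The use of intermediate configurations follows the lower bound for sorting of Borodin and Cook~\cite{BC82}.
Capelli and Strozecki~\cite{CS23} study the related cost of preserving the order of a listing algorithm given as a black box.

Throughout this section, fix an algorithm as in Theorem~\ref{thm:lex}.

\begin{Prop}\label{prop:snapshot}
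Let $C$ be a Boolean circuit of fan-in two, with $s$ inputs and gates in total.
Let $z_1>z_2>\dots>z_T$ be the inputs it accepts, read as binary numbers.
There is an $n=O(s)$ with the following property.
For every $i\in[T]$ there is a string of $O(S(n))+\poly(s)$ bits from which a fixed procedure prints $z_i,z_{i+1},\dots,z_T$.
Each output, including the first, takes $O(\tau(n))+\poly(s)$ steps, and the space used is $O(S(n))+\poly(s)$.
\end{Prop}
\begin{proof}
Introduce variables $x_1,\dots,x_s$, first for the inputs of $C$ in order, and then for its gates.
Write $O(s)$ clauses saying that every gate is evaluated correctly and that the output is $1$.
Each accepted input extends to exactly one satisfying assignment, and there are no other satisfying assignments.

We build a graph whose vertices are labelled with partial assignments.
For each clause there is a vertex labelled with the assignment that falsifies all its literals.
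These vertices come first in the order.
They are followed by $2s$ vertices labelled $x_1=1$, $x_1=0$, \dots, $x_s=1$, $x_s=0$.
Two vertices are adjacent if their labels are consistent.
Let $n=O(s)$ be the number of vertices.

For a total assignment $\alpha$, let $K_\alpha$ be the set of vertices whose labels are restrictions of $\alpha$.
These sets are pairwise incomparable cliques.
Pairwise consistent labels have a common extension, so every clique lies in some $K_\alpha$.
Thus the sets $K_\alpha$ are exactly the maximal cliques.

The clique $K_\alpha$ contains the vertex of a clause exactly when $\alpha$ falsifies that clause.
So the cliques of the satisfying assignments come last, and they appear in the order $z_1,\dots,z_T$.
Some assignment falsifies a clause, so at least one clique precedes them.

Record the configuration of the algorithm just after it prints the clique preceding that of $z_i$, together with the positions of the vertices that encode the inputs of $C$.
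The procedure resumes the computation from this configuration, and it reads an input of $C$ off each clique printed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
For Items~1 and~2, let $L\in\textsf{UP}$.
Let $C(y,w)$ be the circuit of size $\poly(r)$ that verifies the witness $w$ for an instance $y\in\{0,1\}^r$, with the bits of $y$ placed first.
It accepts at most one pair for each $y$.
In Proposition~\ref{prop:snapshot} we have $n=\poly(r)$, so $S(n)$ and $\tau(n)$ are $2^{o(r)}$.

\emph{Proof of 1.}
Group the instances by their first $\lceil r/2\rceil$ bits.
The accepted pairs of a group are consecutive, and there are at most $2^{\lfloor r/2\rfloor}$ of them.
For each group, hardwire into a circuit the string that starts the printing at its first accepted pair, or a flag if it has none.
On input $y$, the circuit selects the string for the group of $y$.
It simulates enough steps to produce $2^{\lfloor r/2\rfloor}$ outputs, and it accepts if one of them begins with $y$.
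Each string has $2^{o(r)}$ bits, and each output is simulated by $2^{o(r)}$ gates.
So the selection and the simulation both have size $2^{r/2+o(r)}$.

\emph{Proof of 2.}
The advice is the string for $i=1$, or a flag if $T=0$.
It has $\poly(r)$ bits.
Print all of the at most $2^r$ accepted pairs, and look for $y$.

\emph{Proof of 3.}
Let $H$ map $2r$ bits to $r$ bits in polynomial time.
Some value $y$ has at least $2^r$ preimages.
Apply Proposition~\ref{prop:snapshot}, with $i=1$, to a circuit testing $H(z)=y$.
We obtain advice of polynomial length $\zeta(r)$, from which these preimages are printed with polynomial delay.
For any polynomial $\kappa$ and all large $r$, we have $\kappa(r,\zeta(r))\le2^r$.
So that many preimages are printed in polynomial time, and $H$ is not multi-collision resistant.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

In this paper, we showed that under SETH the polynomial delay of {\MCL} does not extend to all finite families of forbidden induced subgraphs.
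We also gave conditional lower bounds on the time per maximal clique and on the space of lexicographic listing.

We did not determine the optimal time delay of {\MCL}.
In particular, Theorem~\ref{thm:count} does not exclude a delay of $n^{1+o(1)}$, and we do not know whether $O(n^{2-\eps})$ is attainable on all graphs.
Also, the families of Theorem~\ref{thm:family} were built for the reduction.
The main question they leave is which finite families do admit polynomial delay, beginning with the family that consists of a triangle.

\end{document}
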